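\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{\textbf{Higher-loop $\beta$ functions of noncommutative scalar $QED_4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the renormalization of noncommutative scalar QED from one loop to all orders. With an infrared cutoff in the propagators, every graph, planar or not, is made ultraviolet finite by the counterterms of a commutative large-$N$ gauge theory together with mass terms. The resulting $\beta$ functions depend neither on the noncommutativity parameter nor on the cutoff. We then obtain the gauge $\beta$ function to three loops and the quartic one to two loops, for $N_B$ scalars with an arbitrary gauge-invariant quartic potential and $N_F$ Dirac fermions. One coefficient of the published one-loop result is corrected. Finally, we show that for $N_B\geq1$ all couplings can be asymptotically free if and only if $N_B=1$ and $N_F=5$.
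\end{abstract}

\tableofcontents

\section{Introduction}

The running of its couplings decides whether a gauge theory can be followed to arbitrarily short distances. In commutative spacetime, spinor and scalar QED have the one-loop $\beta$ functions $e^3/12\pi^2$ and $e^3/48\pi^2$, so their charges grow with energy. On Moyal space the photon interacts with itself, and this can reverse the sign. For $N_F$ charged Dirac fermions and $N_B$ charged scalars,
\begin{equation}
\beta(e)=-\frac{e^3}{16\pi^2}\left(\frac{22}{3}-\frac{4N_F}{3}-\frac{N_B}{3}\right). \label{oneloop}
\end{equation}
The first two terms were found in Refs.~\cite{MS,Hayakawa}. The scalar theory was analyzed vertex by vertex by Ghasemkhani, Bufalo, Rahmanpour and Nouri \cite{GBRN}, who also gave one-loop quartic $\beta$ functions. Related one-loop studies are Refs.~\cite{Arefeva,Petriello,BK}.

At one loop the divergences come from planar graphs, whose integrals are the commutative ones \cite{Filk}, and the nonplanar graphs can be inspected one by one. At higher orders the latter are a real obstacle. They are singular at small momentum \cite{MVS}; the photon self-energy, for instance, contains $\tilde p_\mu\tilde p_\nu/\tilde p^{\,4}$ with $\tilde p=\theta p$ \cite{Hayakawa,MST}. Inserted into further loops, such terms are not integrable. The convergence theorem of Chepelev and Roiban \cite{CR} shows that nonplanar graphs can diverge even in massive theories.

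Two earlier lines of work are close to ours. Jack and Jones \cite{JJ} identified the renormalization group functions of noncommutative gauge theories with the Veneziano limit of commutative ones. That identification is theirs, and it presupposes that nonplanar graphs need no new counterterms. Griguolo and Pietroni \cite{GP} and Sarkar \cite{Sarkar} obtained all-order ultraviolet renormalizability in the presence of an infrared cutoff, for purely scalar theories. A multiscale proof for a scalar model with a modified propagator was given in Ref.~\cite{GMRT}. We know of no corresponding proof for scalar QED, and of no expression for its $\beta$ functions beyond one loop.

This paper supplies both. We prove that at fixed infrared cutoff the whole perturbation series of the model is ultraviolet finite after renormalization, and we derive its renormalization group equation. For one scalar with potential $\frac{\lambda}{4}(\phi^\dagger\star\phi)^2$ and no fermions, the explicit $\MS$ result is
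\begin{align}
\beta(e)&=-\frac{7e^3}{16\pi^2}-\frac{40e^5}{(16\pi^2)^2}
-\frac{e^3}{(16\pi^2)^3}\left(\frac{657}{2}e^4-\frac12e^2\lambda+\frac18\lambda^2\right), \label{e1}\\
\beta(\lambda)&=\frac{2\lambda^2-12e^2\lambda+12e^4}{16\pi^2}
+\frac{-\frac32\lambda^3+10e^2\lambda^2-58e^4\lambda+184e^6}{(16\pi^2)^2}. \label{l1}
\end{align}
The general formulas allow us to decide, for every matter content and every quartic potential, whether all the couplings can be asymptotically free. The infrared cutoff is kept throughout: we do not claim to remove the UV/IR mixing.

The model is defined in Sec.~\ref{s2}. In Sec.~\ref{s3} we specify the counterterms and state the all-order results. Section~\ref{s4} proves them and evaluates the two- and three-loop corrections. The $\beta$ functions and the classification of asymptotically free models are given in Sec.~\ref{s5}, and Sec.~\ref{s6} contains our concluding remarks.

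\section{Model}\label{s2}

We work in Euclidean $\mathbb R^4$ with a constant invertible $\theta^{\mu\nu}$, and write $p\wedge k=\theta^{\mu\nu}p_\mu k_\nu$. The Lagrangian is
\begin{align}
\mathcal L={}&\frac14F_{\mu\nu}\star F_{\mu\nu}+(D_\mu\phi_i)^\dagger\star D_\mu\phi_i+\bar\psi_f\star\gamma_\mu D_\mu\psi_f\nonumber\\
&+\frac14\lambda_{ijkl}\,\phi_i^\dagger\star\phi_j\star\phi_k^\dagger\star\phi_l+\mathcal L_{g.f}+\mathcal L_{gh}. \label{L}
\end{align}
Here $D_\mu=\partial_\mu+ieA_\mu\star$, $i=1,\dots,N_B$ and $f=1,\dots,N_F$. The last two terms are those of the covariant gauge with parameter $\xi$. Cyclicity and reality mean that $\lambda_{ijkl}=\lambda_{klij}=\lambda_{lkji}^*$; no flavor symmetry is assumed. Masses may be added as two-leg vertices, and they do not affect the $\beta$ functions.

Under $\phi_i\to U\star\phi_i$ each product $\phi_i^\dagger\star\phi_j$ is invariant. The ordering $\phi^\dagger\star\phi^\dagger\star\phi\star\phi$, which carries the coupling $\lambda_2$ in Ref.~\cite{GBRN}, goes instead into $\phi^\dagger\star U^\dagger\star\phi^\dagger\star\phi\star U\star\phi$. Gauge invariance therefore requires $\lambda_2=0$. For $N_B=1$, our $\lambda$ is the $\lambda_1$ of that reference.

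We use the infrared cutoff $M$ as the unit of mass. Let $\sigma(k)$ be smooth and rotation invariant, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Each free propagator $C(k)$ is replaced by
\begin{equation}
\sum_{j=0}^{\rho}C_j(k),\qquad C_j(k)=C(k)\left[\sigma(2^{-j-1}k)-\sigma(2^{-j}k)\right], \label{slices}
\end{equation}
where $\rho$ is an ultraviolet cutoff, to be sent to infinity. The slice $C_j$ is supported in $2^j\le|k|\le2^{j+2}$ and satisfies
\begin{equation}
|\partial^mC_j|\le c\,2^{-j(d+|m|)}, \label{Cbound}
\end{equation}
with $d=2$ for photons, ghosts and scalars, and $d=1$ for fermions. The letter $c$ denotes positive constants that do not depend on $\rho$ or on the slices.

Each cyclic ordering of the fields in an interaction is treated as a separate vertex. A vertex is then a polynomial in the momenta times $\exp(-\frac i2\sum_{a<b}p_a\wedge p_b)$, and the Feynman graphs are ribbon graphs. A subgraph $H$ consists of some vertices and some of the lines between them. All other half-lines at these vertices are its \emph{legs}. Its degree is
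\begin{equation}
\omega(H)=4-E_B-\tfrac32E_F,
\end{equation}
where $E_F$ counts the $\psi$ and $\bar\psi$ legs and $E_B$ counts the rest.

\section{Renormalization}\label{s3}

Let $G$ be a one-particle irreducible (1PI) graph with at least two external legs. We take its external momenta to be nonexceptional: no nonempty proper subset of them sums to zero.

We first recall the structure of the total phase $e^{i\vartheta(k)}$ of $G$ \cite{Filk,MVS,CR}. Let $w$ be an element of the real cycle space of $G$, and let $k+wq$ denote the line momenta after an extra momentum $q$ has been routed along $w$. Then
\begin{equation}
\vartheta(k+wq)=\vartheta(k)+q\wedge P_w(k),\qquad P_w(k+w'q)=P_w(k)+I(w,w')\,q, \label{phase}
\end{equation}
where $P_w$ is linear in $w$ and $I$ is the antisymmetric intersection form of the ribbon graph. A connected subgraph $H$ thickens to a surface of genus $g(H)$, whose boundary components are its \emph{faces}. Each leg enters through one face. We need two standard properties.
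\begin{itemize}
\item[(i)] On the cycles of $H$ the form $I$ has rank $2g(H)$, and its kernel is spanned by the faces.
\item[(ii)] If $w$ is a face, then $P_w$ is, up to sign, the total momentum entering $H$ through that face. We call it the \emph{flux} through $w$.
\end{itemize}
Suppose that a flux does not depend on the loop momenta. Then no path outside $H$ connects that face to another one, since such a path would close into a loop that changes the flux. The flux is therefore a partial sum of the external momenta.

We call a connected subgraph \emph{inert} if $P_w$ vanishes identically for all its cycles, that is, if the phase of $G$ does not depend on its loop momenta. By (i) and (ii), this means genus zero and identically vanishing fluxes. Connected subgraphs of an inert subgraph are inert. The inert 1PI subgraphs $\delta$ with $\omega(\delta)\geq0$ are of two kinds.
\begin{itemize}
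\item \emph{Disks}, with all legs in one face. A disk contracts to a single star-product vertex \cite{Filk}.
\item \emph{Annuli}, with legs in more than one face. No such face has just one leg, because no line or external leg of $G$ carries identically zero momentum. Hence there are two such faces with two legs each, and $\omega=0$. The parts of $G$ attached to the two faces are disjoint. One of them contains all the external legs, and the other is a vacuum subgraph.
\end{itemize}
Only inert subgraphs are subtracted:
\begin{equation}
R(G)=\sum_{\mathcal S}\mathcal A(G/\mathcal S). \label{R}
\end{equation}
The sum is over all sets $\mathcal S$ of vertex-disjoint inert 1PI subgraphs with $\omega\ge0$, including the empty set. In the amplitude $\mathcal A(G/\mathcal S)$, each $\delta\in\mathcal S$ is replaced by its commutative counterterm, a polynomial of degree at most $\omega(\delta)$, and the phase of $G$ is kept.

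The disks give star-product counterterms of dimension at most four that do not depend on $\theta$. The counterterm of an annulus is a constant multiplied by a vacuum subgraph, so it is a mass term for $A_\mu$, the ghosts or the scalars. Its coefficient may depend on $\theta$ and $M$. This zero-flux effect is familiar from the planar renormalization group of Ref.~\cite{BGI}.

It remains to fix the finite parts. For a connected graph $\gamma$, let $V^n_\gamma$ be its amputated \emph{commutative} amplitude, including the counterterms of all its subgraphs, with each propagator restricted to the slices $n\le j\le\rho$. We choose the counterterms recursively so that the Taylor coefficients of $V^0_\gamma$ at zero momentum, up to order $\omega(\gamma)$, equal those of the $\MS$ amplitude with the same infrared cutoff.

We shall use the commutative renormalization theorem in its Wilsonian form \cite{Polchinski,flow}. For $0\le n\le\rho+1$ and momenta bounded by $c\,2^n$,
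\begin{equation}
|\partial^mV^n_\gamma|\le c\,(1+n)^{b}\,2^{\,n(\omega(\gamma)-|m|)} \label{Vbound}
\end{equation}
uniformly in $\rho$, for some exponent $b$. As $\rho\to\infty$, $V^n_\gamma$ converges with all its derivatives to the $\MS$ amplitude with infrared cutoff $2^n$. The theorem applies to each graph separately, as one sees by giving each line its own field and each vertex its own coupling.

Finally, we introduce the \emph{matrix theory}. It is the commutative $SU(K)$ gauge theory obtained from \eqref{L} by making every field a $K\times K$ matrix, replacing $\star$ by the matrix product, taking the trace, and rescaling $e^2\to e^2/K$ and $\lambda\to\lambda/K$. It has $KN_B$ scalars and $KN_F$ fermions in the fundamental representation. We can now state the two all-order results.

\medskip
\noindent\textbf{(A)} \emph{For every $G$, the amplitude $R(G)$ has a finite limit as $\rho\to\infty$.}

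\medskip
\noindent\textbf{(B)} \emph{The 1PI functions $\Gamma$ built from these limits satisfy
\begin{equation}
\mu\frac{\partial\Gamma}{\partial\mu}=-\Big[\Big(\beta(e)\partial_e+\beta(\lambda)\cdot\partial_\lambda+\beta(\xi)\partial_\xi-\sum_\Phi\gamma_\Phi\,\Phi\frac{\delta}{\delta\Phi}\Big)S+S_m\Big]\cdot\Gamma . \label{RG}
\end{equation}
The right-hand side is a renormalized insertion, $S$ is the classical action, and $S_m$ consists of mass terms. The functions $\beta$ and $\gamma_\Phi$ are the $K\to\infty$ limits of the single-trace $\MS$ functions of the matrix theory. In particular, they do not depend on $\theta$, $M$ or $\sigma$.}

\section{Radiative corrections}\label{s4}

We first prove (A) and (B), and then evaluate the corrections needed for Eqs.~\eqref{e1} and \eqref{l1}. The scale decomposition follows Ref.~\cite{GN}. Integration by parts against the Moyal phase was used in Refs.~\cite{GMRT,GP}, and power counting by the rank of $I$ in Ref.~\cite{CR}.

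\subsection{Summation of the inert subgraphs}

If $G$ is inert, (A) is the commutative theorem. We assume from now on that it is not.

Insert the slices \eqref{slices} in Eq.~\eqref{R}, and give the scale $\rho+1$ to the lines that belong to members of $\mathcal S$. Let $G_n$ consist of all the vertices and of the lines of scale at least $n$. Every component of $G_{\rho+1}$ is inert, whereas $G_0=G$ is not. As $n$ decreases, the component containing a given vertex grows, and there is a last step at which it is still inert. The components obtained in this way, denoted by $\gamma_v$, partition the vertices of $G$.

We call the lines outside the $\gamma_v$ \emph{outer} lines. Let $j_e$ be their scales, and let $\ell_v$ be the largest scale of an outer line touching $\gamma_v$. The construction has two properties:
\begin{itemize}
\item[(a)] the lines of $\gamma_v$ have scales larger than $\ell_v$;
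\item[(b)] in the graph formed by all the $\gamma_u$ and the outer lines of scale at least $\ell_v$, the component containing $\gamma_v$ is not inert.
\end{itemize}
Property (b) involves only the subgraphs $\gamma_v$ and the scales $j_e$, which we call the \emph{outer data}. Conversely, fix outer data satisfying (b). Any choice of subtractions and of scales larger than $\ell_v$ inside each $\gamma_v$ leads back to the same outer data.

The sums over these inner choices therefore factorize. The phase does not depend on the loop momenta of $\gamma_v$, and all the connected subgraphs of $\gamma_v$ are inert. Each inner sum is thus a commutative amplitude, and
\begin{equation}
R(G)=\sum_{\rm outer\ data}\int dk\;e^{i\vartheta(k)}F(k),\qquad F=\prod_eC_{j_e}\prod_vV^{\ell_v+1}_{\gamma_v}. \label{outer}
\end{equation}
The integral is over the loop momenta of the graph $\bar G$ in which each $\gamma_v$ is contracted to a point. Both $I$ and $P_w$ are well defined on the cycle space of $\bar G$, because they vanish on the contracted cycles.

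\subsection{Integration over the remaining loops}

Fix one term of Eq.~\eqref{outer} and put $\ell=\max_ej_e$. For $0\le n\le\ell$, let $Z_n$ be the space of cycles of $\bar G$ made of lines with $j_e\ge n$. These lines, together with the $\gamma_v$ that they touch, form connected subgraphs $H$ of $G$, which we call the components at level $n$. There is at least one, and by (b) none is inert. On $Z_n$ the form $I$ has rank $2g_n$, where $g_n=\sum_Hg(H)$.

By Eqs.~\eqref{Cbound} and \eqref{Vbound}, $|F|$ is bounded by $c\,B$, where
\begin{equation}
B=(1+\ell)^{b}\prod_e2^{-d_ej_e}\prod_v2^{\ell_v\omega(\gamma_v)}
\end{equation}
and $b$ has been enlarged. A momentum routed along a cycle in $Z_n$ enters only factors with $j_e\ge n$ or $\ell_v\ge n$. Each derivative of $F$ along such a cycle therefore gains a factor $2^{-n}$.

We cannot integrate by parts freely along two crossing cycles, since $P_w$ then depends on the momentum in the other cycle. We therefore choose nested subspaces
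\begin{equation}
W_\ell\subset W_{\ell-1}\subset\dots\subset W_0,\qquad W_n\subset Z_n,
\end{equation}
such that $W_n$ is maximal among the subspaces of $Z_n$ on which $I$ vanishes. This is done by starting at $n=\ell$ and enlarging the subspace at each step. Maximality gives
\begin{equation}
\dim W_n=\dim Z_n-g_n,\qquad \{z\in Z_n:\ I(W_n,z)=0\}=W_n. \label{iso}
\end{equation}
Choose a basis $w_a$ of $W_0$ such that each $W_n$ is spanned by the $w_a$ that it contains, and let $n_a$ be the largest $n$ with $w_a\in W_n$. A graph has only finitely many chains of subgraphs. Making these choices once for each chain keeps all constants independent of the scales.

Let $\Delta_a$ be the Laplacian in the momentum routed along $w_a$, and write $P_a=P_{w_a}$. From Eq.~\eqref{phase},
\begin{equation}
(1-4^{n_a}\Delta_a)\,e^{i\vartheta}=\left(1+4^{n_a}|\theta P_a|^2\right)e^{i\vartheta}.
\end{equation}
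Since $I(w_a,w_{a'})=0$, none of the $\Delta_a$ acts on any $P_{a'}$. We may thus integrate by parts $N$ times for every $a$, with all derivatives falling on $F$. As $\theta$ is invertible,
\begin{equation}
\left|\int dk\,e^{i\vartheta}F\right|\le c\,B\int_{\mathcal D}dk\,\prod_a\left(1+2^{n_a}|P_a|\right)^{-N} \label{ibp}
\end{equation}
for any $N$, where $\mathcal D$ is the domain $2^{j_e}\le|k_e|\le2^{j_e+2}$.

Let $r_n$ be the rank of the linear forms $I(w,\cdot\,)$ on $Z_0$, for $w\in W_n$. We claim that
\begin{equation}
\int_{\mathcal D}dk\,\prod_a\left(1+2^{n_a}|P_a|\right)^{-5}\le c\prod_{n=1}^{\ell}2^{\,4(\dim Z_n-g_n-r_n)}. \label{vol}
\end{equation}
To see this, list the $P_a$ in order of decreasing $n_a$, followed by the $k_e$ in order of increasing $j_e$. Select each entry whose dependence on the loop momenta is linearly independent of the preceding ones, and use the selected entries as integration variables.

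A selected $P_a$ contributes $c\,2^{-4n_a}$, and exactly $r_n$ of these have $n_a\ge n$. A selected $k_e$ contributes $c\,2^{4j_e}$. The number of selected $k_e$ with $j_e\ge n$ is the dimension of $\{z\in Z_n:\ I(W_0,z)=0\}$. By Eq.~\eqref{iso} this is at most $\dim Z_n-g_n$, which proves Eq.~\eqref{vol}.

\subsection{Power counting}

We write the powers of $2$ in $B$ as a product over levels and combine them with Eq.~\eqref{vol}. The usual counting of dimensions gives
\begin{equation}
4\dim Z_n-\sum_{j_e\ge n}d_e+\sum_{\ell_v\ge n}\omega(\gamma_v)=\sum_H\omega(H),
\end{equation}
so level $n$ contributes $2^{D_n}$, with
\begin{equation}
D_n=\sum_H\left[\omega(H)-4g(H)\right]-4r_n. \label{Dn}
\end{equation}
Every $H$ has a leg, so $\omega(H)\le3$. Hence $D_n\le3\nu$, where $\nu$ is the number of vertices of $G$.

Let $\kappa>0$ be the smaller of $1$ and the least modulus of a nonzero partial sum of external momenta. Let $n_*$ be the highest level at which some component has a face $w$ with $|P_w|\ge\kappa$ throughout $\mathcal D$. If there is no such level, put $n_*=0$.

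\emph{Levels $n\le n_*$.} By (i), the face $w$ lies in the kernel of $I$ on $Z_{n_*}$, and hence in $W_{n_*}$. So $P_w$ is a combination, with bounded coefficients, of the $P_a$ with $n_a\ge n_*$. It follows that $\prod_a(1+2^{n_a}|P_a|)\ge c\,2^{n_*}$ on $\mathcal D$. We take $N=3\nu+6$ in Eq.~\eqref{ibp}. Five powers are used in Eq.~\eqref{vol}, and the others give $2^{-(3\nu+1)n_*}$. These levels together contribute at most $c\,2^{-n_*}$.

\emph{Levels $n>n_*$.} A component with $g(H)\ge1$ has $\omega(H)-4g(H)\le-1$. Consider a component of genus zero. It is not inert and its fluxes sum to zero, so at least two of its faces have a flux that is not identically zero.

Neither of these faces has just one leg. Its flux would then be an external momentum or the momentum of an outer line, and either has modulus at least $\kappa$. This is where the infrared cutoff enters. So $H$ has at least four legs, and $\omega(H)\le0$.

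Moreover, these fluxes depend on the loop momenta, since otherwise they would be nonzero partial sums of external momenta. The faces belong to $W_n$, so $r_n\ge1$. Whether or not a component of genus zero is present, Eq.~\eqref{Dn} now gives $D_n\le-1$.

Each term of Eq.~\eqref{outer} is consequently bounded by
\begin{equation}
c\,(1+\ell)^b\,2^{-\ell},
\end{equation}
uniformly in $\rho$. The number of outer data with a given $\ell$ grows only polynomially in $\ell$. Each term is an integral over a fixed compact domain and converges as $\rho\to\infty$, because the $V^{\ell_v+1}_{\gamma_v}$ do. Dominated convergence proves (A).

\subsection{Dependence on the renormalization scale}

After the limit, Eq.~\eqref{outer} depends on $\mu$ only through the $\MS$ amplitudes $V_{\gamma_v}$, which are polynomials in $\ln\mu$. They obey $\mu\partial_\mu V_\gamma=\sum_\delta V_{\gamma/\delta}$ \cite{Collins}. Here $\delta$ runs over the 1PI subgraphs with $\omega\ge0$, and is replaced by a local vertex $z(\delta)$ proportional to the simple pole of its counterterm. This vertex does not depend on the infrared cutoff, which changes the propagators only on a compact set.

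The outer data of $G$ for which $\delta$ lies inside some $\gamma_v$ are precisely the outer data of $G/\delta$. Therefore
\begin{equation}
\mu\partial_\mu R(G)=\sum_{\delta\ {\rm inert}}R(G/\delta).
\end{equation}
If $\delta$ is an annulus, $z(\delta)$ is a constant vertex that separates a vacuum subgraph from the rest. The subtracted amplitude factorizes at this vertex, and these terms contribute to $S_m$.

The disks are the same ribbon graphs, with the same integrands, as the disks of the matrix theory. There an $L$-loop disk has $L$ closed faces, and their factor $K^L$ compensates the rescaling of the couplings. Every other single-trace graph is suppressed by at least $K^{-2}$. The same is true of the $1/K$ term in the $SU(K)$ propagator, since it deletes a line from a 1PI graph.

The sum of $z(\delta)$ over disks is thus the leading single-trace part of the corresponding sum in the matrix theory, with the trace of matrix products replaced by star products. The matrix theory is an ordinary renormalizable gauge theory, so the dimension-four part of this sum is a variation of $S$ under changes of couplings and field normalizations. This gives Eq.~\eqref{RG} and proves (B). It also shows that the Slavnov-Taylor relations among the $\MS$ renormalization constants, used at one loop in Ref.~\cite{GBRN}, hold at every order.

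\subsection{Two-loop correction to the four-scalar vertex}

By (B), the remaining task is algebraic. We use the couplings
\begin{equation}
\alpha=\frac{e^2}{8\pi^2},\qquad h_{ijkl}=\frac{\lambda_{ijkl}}{64\pi^2},
\end{equation}
and the notation $\langle h\rangle=h_{ijkl}\tr(\phi_i^\dagger\phi_j\phi_k^\dagger\phi_l)$. We absorb a factor $1/16\pi^2$ into the potential $U$ of the matrix theory and into the square of its gauge coupling $g$, with $\tr T^AT^B=\frac12\delta^{AB}$. Then $U=\langle h\rangle/K$ and $Kg^2=\alpha$.

Two vertices can be joined around a closed color face or around a closed flavor face. This defines two products,
\begin{equation}
(h\circ h')_{ijkl}=h_{ijmn}h'_{nmkl},\qquad (h\bullet h')_{ijkl}=h_{imnl}h'_{mjkn}.
\end{equation}
We also put
\begin{gather}
\one_{ijkl}=\delta_{il}\delta_{jk},\qquad \tr h=h_{ijji},\qquad |h|^2=h_{ijkl}h_{lkji},\qquad \Sigma_{im}=h_{ijkl}h_{lkjm},\nonumber\\
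(\Sigma h)_{ijkl}=\Sigma_{im}h_{mjkl},\qquad (h\Sigma)_{ijkl}=h_{ijkm}\Sigma_{ml}.
\end{gather}

Consider a general gauge theory with real scalars $\varphi_a$, Hermitian generators $S^A$ and no Yukawa couplings. Let all matter fields have the Casimir $C$, let $C_G$ be the adjoint Casimir, and let $T_S$ and $T_R$ be the total Dynkin indices of the real scalars and of the Weyl fermions. Subscripts on $U$ denote derivatives, $U''$ is the Hessian, and $\mathcal M_{AB}=\varphi S^AS^B\varphi$. The result of Machacek and Vaughn \cite{MV}, in the form of Eqs.~(5.13) and (5.14) of Ref.~\cite{SSSS} contracted with four fields, reads
\begin{align}
\beta_U={}&\tfrac12\Tr U''^2-12g^2CU+\tfrac32g^4\Tr\mathcal M^2\nonumber\\
&+\tfrac1{12}\varphi_aU_{acde}U_{bcde}U_b-\tfrac12U_{ab}U_{acd}U_{bcd}
+g^2\left[C\Tr U''^2+3\Tr(U''S^AU''S^A)\right]\nonumber\\
&+g^4\left(6C-\tfrac{140}3C_G+\tfrac{20}3T_R+\tfrac{11}3T_S\right)CU\nonumber\\
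&+g^4\left[\tfrac52\mathcal M_{AB}\Tr(U''\{S^A,S^B\})+\tfrac14U_{ab}(\{S^A,S^B\}\varphi)_a(\{S^A,S^B\}\varphi)_b\right]\nonumber\\
&+g^6\left[\left(\tfrac{161}{12}C_G-\tfrac83T_R-\tfrac76T_S-15C\right)\Tr\mathcal M^2+\tfrac{27}2f^{ACE}f^{BDE}\mathcal M_{AB}\mathcal M_{CD}\right]. \label{MV}
\end{align}
In the matrix theory at large $K$,
\begin{equation}
C_G=K,\qquad C=K/2,\qquad T_R=KN_F,\qquad T_S=KN_B. \label{group}
\end{equation}

To evaluate the contractions, shift $\phi\to\phi+\eta$. The terms of second and third order in $\eta$ are
\begin{align}
U^{(2)}&=\frac{h_{ijkl}}K\tr\left(2\phi_i^\dagger\phi_j\eta_k^\dagger\eta_l+2\phi_i^\dagger\eta_j\eta_k^\dagger\phi_l+\phi_i^\dagger\eta_j\phi_k^\dagger\eta_l+\eta_i^\dagger\phi_j\eta_k^\dagger\phi_l\right),\nonumber\\
U^{(3)}&=\frac{2h_{ijkl}}K\tr\left(\phi_i^\dagger\eta_j\eta_k^\dagger\eta_l+\eta_i^\dagger\eta_j\eta_k^\dagger\phi_l\right).
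\end{align}
The first term of $U^{(2)}$ defines an operator $\mathsf R$ that multiplies $\eta$ from the right. The second defines an operator $\mathsf L$ that multiplies it from the left. In the last two terms the background legs are not adjacent, and they give no disks. Below, $\simeq$ means equality of the leading single-trace parts.

A real trace is twice the complex one, so $\Tr U''^2\simeq2\Tr(\mathsf R^2+\mathsf L^2)$. The generators commute with $\mathsf R$, while $\Tr(\mathsf LT^A\mathsf LT^A)$ is a double trace. Hence
\begin{equation}
K\Tr U''^2\simeq8\langle h\circ h+h\bullet h\rangle,\qquad Kg^2\Tr(U''S^AU''S^A)\simeq4\alpha\langle h\circ h\rangle. \label{c1}
\end{equation}

The Wick contraction of two factors $U^{(3)}$ equals $\frac16U_{cde}U_{cde}$, and its planar value is $8\Sigma_{im}\tr\phi_i^\dagger\phi_m$. So $U_{acde}U_{bcde}$ acts on the fields as $24\Sigma$. The triangle contraction of $U^{(2)}U^{(3)}U^{(3)}$ equals $\frac12U_{ab}U_{acd}U_{bcd}$. It has one disk for $\mathsf R$ and one for $\mathsf L$, each with weight $2\cdot8$. Thus
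\begin{align}
K\varphi_aU_{acde}U_{bcde}U_b&\simeq48\langle\Sigma h+h\Sigma\rangle,\nonumber\\
KU_{ab}U_{acd}U_{bcd}&\simeq32\langle h\circ(h\bullet h)+h\bullet(h\circ h)\rangle. \label{c2}
\end{align}

Put $X=\sum_i\phi_i\phi_i^\dagger$, so that $\tr X^2=\langle\one\rangle$. Then $\mathcal M_{AB}=\tr(X\{T^A,T^B\})$, and $\mathcal M$ acts on adjoint matrices as $\frac12\{X,\cdot\,\}$. The last contraction in Eq.~\eqref{MV} is $\Tr(\mathcal M\,{\rm ad}T^E\,\mathcal M\,{\rm ad}T^E)$. Its leading terms have both factors $X$ on one side and both generators on the other. We obtain
\begin{equation}
Kg^4\Tr\mathcal M^2\simeq\tfrac12\alpha^2\langle\one\rangle,\qquad Kg^6f^{ACE}f^{BDE}\mathcal M_{AB}\mathcal M_{CD}\simeq\tfrac14\alpha^3\langle\one\rangle. \label{c3}
\end{equation}

Finally, at large $K$ the completeness relation gives $\mathcal M_{AB}\{T^A,T^B\}=\frac K2X+\frac12\tr X$ and $\{T^A,T^B\}\{T^A,T^B\}=\frac12K^2$. The first forms a disk only with $\mathsf L$, and the second arises only with $\mathsf R$:
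\begin{align}
Kg^4\mathcal M_{AB}\Tr(U''\{S^A,S^B\})&\simeq2\alpha^2\langle h\bullet\one\rangle,\nonumber\\
Kg^4U_{ab}(\{S^A,S^B\}\varphi)_a(\{S^A,S^B\}\varphi)_b&\simeq2\alpha^2\langle h\rangle. \label{c4}
\end{align}

\subsection{Three-loop correction to the gauge coupling}

In the same notation, and with $d_G$ the dimension of the gauge group, Eqs.~(31)--(33) of Pickering, Gracey and Jones \cite{PGJ} give
\begin{align}
\frac{\mu}{g^4}\frac{dg^2}{d\mu}={}&-\tfrac{22}3C_G+\tfrac43T_R+\tfrac13T_S\nonumber\\
&+g^2\left[-\tfrac{68}3C_G^2+\left(\tfrac{20}3C_G+4C\right)T_R+\left(\tfrac23C_G+4C\right)T_S\right]\nonumber\\
&+g^4\Big[-\tfrac{2857}{27}C_G^3+\left(\tfrac{1415}{27}C_G^2+\tfrac{205}9C_GC-2C^2\right)T_R\nonumber\\
&\qquad+\left(\tfrac{545}{108}C_G^2+\tfrac{1129}{36}C_GC+\tfrac{29}2C^2\right)T_S-\left(\tfrac{79}{27}C_G+\tfrac{22}9C\right)T_R^2\nonumber\\
&\qquad-\left(\tfrac{29}{27}C_G+\tfrac{73}{18}C\right)T_RT_S+\left(\tfrac1{54}C_G-\tfrac{49}{36}C\right)T_S^2\Big]\nonumber\\
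&+\frac{g^2}{d_G}U_{abcd}(S^AS^B)_{ab}(S^AS^B)_{cd}-\frac{C}{12d_G}U_{abcd}U_{abcd}. \label{PGJ}
\end{align}
Only the last line needs further work. Its first contraction is eight times the Gaussian average of $U$ with covariance $Q=\frac12\{T^A,T^B\}$, summed over $A$ and $B$. The leading pairing has two closed flavor faces and gives $K\tr h\,\tr Q^2$, with $\sum_{A,B}\tr Q^2\simeq K^3/8$. The second contraction is the real trace of $24\Sigma$. Hence
\begin{equation}
U_{abcd}(S^AS^B)_{ab}(S^AS^B)_{cd}\simeq K^4\tr h,\qquad U_{abcd}U_{abcd}\simeq48K^2|h|^2. \label{c5}
\end{equation}

\section{$\beta$ functions and asymptotic freedom}\label{s5}

We insert Eqs.~\eqref{group} and \eqref{c5} in Eq.~\eqref{PGJ}, with $d_G\simeq K^2$. Through three loops,
\begin{equation}
\mu\frac{d\alpha}{d\mu}=\alpha^2\left(-b_0+b_1\alpha+b_2\alpha^2+\alpha\tr h-2|h|^2\right), \label{ba}
\end{equation}
where
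\begin{align}
b_0&=\frac{22-N_B-4N_F}{3},\qquad b_1=\frac{8N_B+26N_F-68}{3},\nonumber\\
b_2&=-\frac{2857}{27}+\frac{1315}{54}N_B+\frac{1709}{27}N_F-\frac{143}{216}N_B^2-\frac{335}{108}N_BN_F-\frac{112}{27}N_F^2.
\end{align}
Likewise, Eqs.~\eqref{MV}, \eqref{group} and \eqref{c1}--\eqref{c4} give, through two loops,
\begin{align}
\mu\frac{dh}{d\mu}={}&4(h\circ h+h\bullet h)-6\alpha h+\tfrac34\alpha^2\one\nonumber\\
&+4(\Sigma h+h\Sigma)-16\,h\circ(h\bullet h)-16\,h\bullet(h\circ h)+\alpha\,(16\,h\circ h+4\,h\bullet h)\nonumber\\
&+\alpha^2\left(\frac{11N_B+20N_F-128}{6}\,h+5\,h\bullet\one\right)+\frac{76-7N_B-16N_F}{12}\,\alpha^3\one . \label{bh}
\end{align}
The right-hand side is understood to be symmetrized under $(ijkl)\to(klij)$. For $N_B=1$ and $N_F=0$ these equations are \eqref{e1} and \eqref{l1}.

The first term of Eq.~\eqref{ba} is Eq.~\eqref{oneloop}. For $h\propto\one$, the coefficients $b_0$, $b_1$ and the first line of Eq.~\eqref{bh} agree with the Veneziano limit in Ref.~\cite{BIS}. The analogy with $SU(2)$ noted in Ref.~\cite{GBRN} does not extend to two loops. That group reproduces Eq.~\eqref{oneloop} with $2N_B$ scalar doublets, but the two-loop scalar term of $\beta(e)$ then has the coefficient $13N_B/3$, instead of our $16N_B/3$.

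The one-loop term $-12e^2\lambda$ in Eq.~\eqref{l1} differs from the value $-8e^2\lambda$ in Ref.~\cite{GBRN}, and it is easily checked. In the Landau gauge, a cubic photon vertex on an external scalar of zero momentum vanishes, so the whole term comes from field renormalization. The relevant self-energy graph is planar and gives the commutative value $\gamma_\phi=-3e^2/16\pi^2$. Thus $4\gamma_\phi\lambda=-12e^2\lambda/16\pi^2$. The value $-8$ is the contribution of field renormalization in the Feynman gauge, where planar photon exchange between adjacent legs must be added.

We now turn to the ultraviolet behavior, for $N_B\ge1$. The $\beta$ functions may be truncated at any finite order that includes $b_1$.

\medskip
\noindent\textbf{(C)} \emph{A trajectory with $\alpha>0$ and $(\alpha,h)\to0$ as $\mu\to\infty$ exists if and only if $N_B=1$ and $N_F=5$.}

\medskip
The usual method \cite{CEL} looks for fixed ratios $h/\alpha$. To cover all tensors and all trajectories, we bound the running of the trace instead, in the spirit of the fixed-point bounds of Ref.~\cite{RS}. A prime denotes $d/d\ln\mu$.

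The coupling $h$ is a Hermitian matrix for the product $\circ$, with unit $\one$. Write $h=u\one+h_\perp$ with $\tr h_\perp=0$. Then
\begin{equation}
\tr(h\circ h)=N_B^2u^2+|h_\perp|^2,\qquad \tr(h\bullet h)=\tr Y^2\ge N_B^3u^2,
\end{equation}
where $Y_{mn}=h_{mjjn}$ is a Hermitian $N_B\times N_B$ matrix of trace $N_B^2u$. Equation~\eqref{bh} implies
\begin{equation}
u'\ge\frac{4|h_\perp|^2}{N_B^2}+4(1+N_B)u^2-6\alpha u+\frac34\alpha^2+O\big((\alpha+|h|)^3\big). \label{ric}
\end{equation}
Suppose that $(\alpha,h)\to0$. There are three cases.

\emph{Case $b_0<0$.} Here $\alpha'>0$ near the origin, which is impossible.

\emph{Case $b_0=0$.} Here $N_F\le5$ and $b_1=36-2N_F>0$. Equation~\eqref{ric} gives $u'\ge c_1|h|^2-c_2\alpha^2$ with $c_1>0$. Since $u$ is bounded, $\int|h|^2\le c+c\int\alpha^2$, where the integrals are over $\ln\mu$. On the other hand, Eq.~\eqref{ba} gives $(1/\alpha)'\le-b_1\alpha+c\,(\alpha^2+|h|^2)$. Integrating shows that $1/\alpha$ stays bounded, which is a contradiction.

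\emph{Case $b_0>0$.} For $x=u/\alpha$ we have
\begin{equation}
\alpha x'\ge\frac{4|h_\perp|^2}{N_B^2}+4(1+N_B)u^2-(6-b_0)\alpha u+\frac34\alpha^2+O\big((\alpha+|h|)^3\big).
\end{equation}
The quadratic form on the right is positive definite if
\begin{equation}
(6-b_0)^2<12(1+N_B). \label{disc}
\end{equation}
In that case $x'\ge c\,\alpha(1+x^2)$ near the origin. Since $(1/\alpha)'$ is bounded, $\int\alpha$ diverges. Then $\arctan x$ would be unbounded, which is impossible.

Because $0<b_0\le7$, condition \eqref{disc} holds for all $N_B\ge2$. For $N_B=1$ it holds when $N_F\le4$. Only $N_B=1$, $N_F=5$ remains.

In this last model $b_0=\frac13$, and for bounded $x$,
\begin{equation}
x'=\alpha\left[8x^2-\frac{17}3x+\frac34+O(\alpha)\right].
\end{equation}
The quadratic polynomial has the roots $x_\pm=(17\pm\sqrt{73})/48$, and it is decreasing at $x_-$. A small interval around $x_-$ is therefore preserved by the flow when $\alpha$ is small enough. In that region $\alpha$ decreases to zero and $\int\alpha$ diverges, so $x\to x_-$. We obtain an open set of asymptotically free trajectories, on which
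\begin{equation}
\frac{\lambda}{e^2}=8x\ \longrightarrow\ \frac{17-\sqrt{73}}{6}>0 .
\end{equation}
This completes the proof of (C). The corrected one-loop coefficient is essential here: with $-8e^2\lambda$, the polynomial would have no real root.

\section{Concluding remarks}\label{s6}

We have shown that noncommutative scalar QED, with an infrared cutoff, has $\beta$ functions at every loop order. The proof treats all nonplanar graphs. After the inert subgraphs have been summed, the Moyal phase supplies a convergence factor at every remaining scale. The $\beta$ functions are those of a commutative matrix theory, and we have used the general commutative results of Refs.~\cite{MV,SSSS,PGJ} to evaluate them to three loops for the gauge coupling and to two loops for an arbitrary quartic tensor.

Although the gauge coupling is asymptotically free whenever $N_B+4N_F<22$, the quartic coupling is much more restrictive. Among the models with at least one scalar, only that with one scalar and five Dirac fermions can be asymptotically free in all couplings, and its potential is then positive.

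Our results concern the ultraviolet behavior of the perturbation series at fixed infrared cutoff, and they require an invertible $\theta$. The cutoff breaks BRST invariance at low momenta. We have established the Slavnov-Taylor relations for the renormalization constants, but not the modified identities for the finite nonplanar parts. Removing the cutoff would require control of the UV/IR singularities, which is a separate problem.

\end{document}
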